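\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,paralist,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Stacked triangulations by removing a collar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiprasito and Benedetti showed that a PL $d$-manifold can be built from handles of index $\le k$ exactly when it can be triangulated without interior faces of dimension $<d-k$. We give a simpler proof, with no transversality and no induction on the dimension. We place all low-dimensional faces of one triangulation inside a collar of the boundary, and we triangulate the rest of the manifold explicitly.
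\end{abstract}

\maketitle

A stacked polytope is assembled from $d$-simplices in such a way that no face of dimension below $d-1$ ends up in the interior. By Barnette's Lower Bound Theorem \cite{Barnette}, these polytopes have the fewest faces among simplicial polytopes with a given dimension and number of vertices. In 1971 McMullen and Walkup \cite{MW} relaxed the notion to that of a \emph{$k$-stacked} triangulation, whose interior faces all have dimension $\ge d-k$. They conjectured that, for $k+1\le d/2$, such triangulations account for all simplicial $d$-polytopes with $g_{k+1}=0$. Four decades later Murai and Nevo proved this \cite{MN13}, and went on to study $k$-stacked manifolds \cite{MN14}.

Which manifolds have a $k$-stacked triangulation? Thickening the cells dual to the interior faces gives a handle decomposition with no index above $k$. Swartz \cite{Swartz} raised the question of whether this is the only restriction; see also \cite[Problem 7.3]{NS}. Adiprasito and Benedetti proved that it is.

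\begin{mainthm}[Adiprasito--Benedetti \cite{AB}]\label{thm:A}
For a compact PL manifold $M$ of dimension $d\ge2$, these two conditions are equivalent:
\begin{compactenum}[\rm (1)]
\item some PL handle decomposition of $M$ uses only handles of index $\le k$;
\item some PL triangulation of $M$ has all of its $(d-k-1)$-faces in $\partial M$.
\end{compactenum}
\end{mainthm}

From this they derived a negative answer to a finiteness question of Kalai.

\begin{mainthm}[Adiprasito--Benedetti \cite{AB}]\label{thm:B}
For each $d\ge6$, infinitely many pairwise non-homeomorphic PL homology $(d-1)$-spheres have a triangulation that bounds a $2$-stacked $d$-manifold and satisfies $g_3=0$.
\end{mainthm}

The proof of Theorem \ref{thm:A} in \cite{AB} sorts the handles by index and keeps the triangulation $k$-stacked while they are attached. Each attaching sphere is made transversal, and its neighborhood is made regular by stellar subdivisions restricted to large faces. The handle is then filled in by repeating the procedure in lower dimensions. Both the subdivision step and the filling step are inductions on the dimension.

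Our proof needs none of these steps, and it leaves the attaching maps alone. It rests on one observation: \emph{if a subcomplex $X$ contains all faces of dimension $<d-k$, then the complement of a regular neighborhood of $X$ has a $k$-stacked triangulation}, provided $X\supseteq\partial M$. Indeed, this complement is tiled by products of simplices, and each interior tile has a factor that is a face outside $X$ (Figure \ref{fig:tiles}). So it suffices to find such an $X$ that collapses to $\partial M$, for then we have removed only a collar. We get $X$ from any triangulation that is regular on every handle.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,line join=round]
\foreach \s in {0,1}{
\begin{scope}[xshift=\s*5.5cm]
\coordinate (A) at (0,0); \coordinate (B) at (4,0); \coordinate (C) at (2,3.464);
\coordinate (a) at (1,0.577); \coordinate (b) at (3,0.577); \coordinate (c) at (2,2.309);
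\fill[gray!30] (a)--(b)--(3.5,0.866)--(2.5,2.598)--(c)--(1.5,2.598)--(0.5,0.866)--cycle;
\ifnum\s=0 \fill[gray!30] (1,0) rectangle (b); \draw[dashed] (1,0)--(b); \fi
\draw (A)--(B)--(C)--cycle; \draw (a)--(b)--(c)--cycle;
\draw (1,0)--(a)--(0.5,0.866) (3,0)--(b)--(3.5,0.866) (1.5,2.598)--(c)--(2.5,2.598);
\draw[dashed] (0.5,0.866)--(c) (3.5,0.866)--(c);
\ifnum\s=1 \draw[red,line width=2pt] (A)--(B); \fi
\foreach \q in {A,B,C}{\fill[red] (\q) circle (2.5pt);}
\end{scope}}
\end{tikzpicture}
\caption{One triangle of a surface, with two choices of $X$ (red). What remains after removing a neighborhood of $X$ (gray) is tiled by triangles and rectangles. The dashed diagonals turn this tiling into a triangulation without interior vertices.}
\label{fig:tiles}
\end{figure}

The tools are old. Products of faces with their dual cells are classical, and the midpoint map used to embed them is that of Edelsbrunner's mixed complex \cite{Edelsbrunner}. The existence of $X$ is in substance Benedetti's passage from handle decompositions to discrete Morse functions \cite{Ben12,Ben16}, which improved on work of Gallais \cite{Gallais}. We prove it directly, borrowing a perturbation argument from Adiprasito--Izmestiev \cite{AI} and the shelling idea of Bruggesser--Mani \cite{BM}. What is new, as far as we know, is the observation above (Lemma \ref{lem:tiles}) and its use for Theorem \ref{thm:A}.

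\section{Proof of Theorem \ref{thm:A}}

Complexes are finite and faces are nonempty. We assume $0\le k<d$, since for $k\ge d$ both conditions always hold. Condition (2) then says that all interior faces have dimension $\ge d-k$.

An \emph{expansion} enlarges a simplicial complex to another one by adding exactly two faces, $\tau$ and $\tau\cup\{u\}$; it is the inverse of an elementary collapse. A triangulation of a convex polytope is \emph{regular} if some function is affine on each simplex and strictly convex across each interior face of codimension one. Such a function is convex, and regularity passes to the faces of the polytope. Given a subcomplex $X$ of a simplicial complex $T$, let $f$ be the function that is $0$ at the barycenters of the faces of $X$, is $1$ at all other barycenters, and is affine on the simplices of the barycentric subdivision $\sd T$. We call $W=\{f\ge\half\}$ the \emph{exterior} of $X$.

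We use three textbook facts.
\begin{compactenum}[(i)]
\item Any finitely many simplices inside a convex polytope are unions of faces of some regular triangulation of it. (Cut along hyperplanes $\ell_s=0$ defining the simplices. This subdivision is induced by the convex function $\sum|\ell_s|$, and a generic perturbation of the heights refines it to a regular triangulation \cite[Section 2.3]{DRS}.)
\item Every polytopal complex can be triangulated without new vertices \cite[Proposition 2.9]{RS}.
\item If $T$ is a PL triangulation of $M$ and $X$ arises from $\partial T$ by expansions, then $W$ is PL homeomorphic to $M$, and $\partial W=\{f=\half\}$. (The set $\{f\le\half\}$ is a regular neighborhood of $X$, hence of $\partial M$, so it is a collar \cite[Chapter 3]{RS}.)
\end{compactenum}

\smallskip
We begin with the observation pictured in Figure \ref{fig:tiles}.

\begin{lemma}\label{lem:tiles}
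If a subcomplex $X$ of $T$ contains all faces of dimension $<c$, then its exterior $W$ has a triangulation in which every face not contained in $\{f=\half\}$ has dimension $\ge c$.
\end{lemma}

\begin{proof}
Consider the products $\sigma\times\beta$, where $\beta$ is the simplex of $\sd T$ given by a chain of faces $\tau_0\subsetneq\dots\subsetneq\tau_m$, and $\sigma\subseteq\tau_0$ is a face of $T$. They form a subcomplex $P$ of the polytopal complex $T\times\sd T$. We claim that
\[ |P|\longrightarrow|T|,\qquad (x,y)\longmapsto z=\half(x+y) \]
is a PL homeomorphism. Every point of $|T|$ is, in a unique way, a convex combination with positive weights of the barycenters of a chain of faces. Think of it as a unit mass spread along that chain. The top of the chain is the smallest face of $T$ containing the point. Hence $(x,y)\in|P|$ if and only if every face in the chain of $x$ is contained in every face in the chain of $y$. In that case $\half x$ is the lower half of the mass of $z$, and $\half y$ is the upper half; the mass at one face may be shared between them. Every $z$ splits into such halves in exactly one way, which proves the claim.

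Let $(x,y)$ lie in the relative interior of $\sigma\times\beta$. Then the lower half of $z$ ends at $\sigma$, and the upper half starts at $\tau_0$. The faces outside $X$ form an upper segment of the chain of $z$, and $f(z)$ is the mass they carry. Therefore
\[ f(z)\ge\half\iff\tau_0\notin X, \qquad\qquad f(z)>\half\iff\sigma\notin X. \]
The first equivalence identifies $W$ with a subcomplex of $P$. Triangulate it without new vertices, by (ii), and let $\rho$ be a face not contained in $\{f=\half\}$. By the second equivalence, the relative interior of $\rho$ lies in that of a cell $\sigma\times\beta$ with $\sigma\notin X$. The projection $\sigma\times\beta\to\sigma$ takes vertices to vertices, so it maps $\rho$ onto a face of $\sigma$. This face meets the relative interior of $\sigma$, so it equals $\sigma$. Thus $\dim\rho\ge\dim\sigma\ge c$.
\end{proof}

To find a suitable $X$ we need two remarks on convexity. Write $\II=[0,1]$. The first remark uses the perturbation from \cite[proof of Theorem 1]{AI}.

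\begin{lemma}\label{lem:regular}
If $M$ is the union of PL embedded copies $H_1,\dots,H_n$ of the cube $\II^d$, then some PL triangulation $T$ of $M$ restricts to a regular triangulation of every $H_j$.
\end{lemma}

\begin{proof}
Take a PL triangulation $S$ of $M$ that restricts to a linear triangulation of every cube, and view it as a subcomplex of the simplex $\Delta$ on its vertex set. By (i), each $H_j$ has a regular triangulation $S_j$ refining $S|_{H_j}$, with convex function $\varphi_j$. The simplices of all the $S_j$ are linear simplices in $\Delta$. By (i) again, they are unions of faces of one regular triangulation of $\Delta$, with convex function $\varphi$. Let $T$ be the restriction of this triangulation to $M$.

Consider a $(d-1)$-face of $T$ interior to $H_j$. If it lies in a $(d-1)$-face of $S_j$, then $\varphi_j$ is strictly convex across it. If not, then $\varphi_j$ is affine across it and $\varphi$ is strictly convex across it. So for small $\varepsilon>0$, the function $\varphi_j+\varepsilon\varphi$ shows that $T|_{H_j}$ is regular.
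\end{proof}

The second remark is a version of the Bruggesser--Mani shelling \cite{BM}, run from the boundary inwards.

\begin{lemma}\label{lem:sweep}
A regular triangulation of a convex polytope $B$ can be built from its restriction to $\partial B$ by expansions and by the addition of one simplex of dimension $\dim B$.
\end{lemma}

\begin{proof}
Fix a generic interior point $p$ of $B$. For each maximal simplex $F$, write $p$ as an affine combination of the vertices of $F$. Let $R_F\neq\emptyset$ be the set of vertices with positive coefficient; the other coefficients are negative. Let $a_F$ be the affine function that agrees on $F$ with the convex function of the triangulation. Outside $F$, it is strictly smaller than that function.

Given a face $\tau$, push a point $x$ of its relative interior slightly away from $p$, to $x'=x+\varepsilon(x-p)$. If $\tau\subseteq\partial B$, then $x'$ leaves $B$. Otherwise $x'$ lands in the interior of a unique maximal simplex. In barycentric coordinates we see that $x'\in\inte F$ if and only if $R_F\subseteq\tau\subseteq F$. So the intervals $[R_F,F]$ partition the interior faces.

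Suppose that $\tau\in[R_F,F]$ also lies in another maximal simplex $G$. Then $a_F(x)=a_G(x)$ and $a_F(x')>a_G(x')$, whence $a_F(p)<a_G(p)$. So if we add the intervals to $\partial B$ in order of increasing $a_F(p)$, we have a simplicial complex at every stage. For the one $F$ that contains $p$, the interval is $\{F\}$. For any other $F$, pick a vertex $u\in F\setminus R_F$. The interval splits into the pairs $\tau,\ \tau\cup\{u\}$ with $R_F\subseteq\tau\subseteq F\setminus\{u\}$, and adding these by increasing dimension is a sequence of expansions.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
$(1)\Rightarrow(2)$. Set $c=d-k$. Let $H_1,\dots,H_n$ be the handles in their order of attachment, and let $T$ be given by Lemma \ref{lem:regular}. Put $M_j=H_1\cup\dots\cup H_j$ and $Z_j=M\setminus\inte M_j$, where $\inte M_j=M_j\setminus\partial M_j$. Thus
\[ \partial M=Z_n\subseteq Z_{n-1}\subseteq\dots\subseteq Z_0=M. \]
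If $H_j=\II^i\times\II^{d-i}$ is attached along $\partial\II^i\times\II^{d-i}$, then $Z_{j-1}\setminus Z_j=\II^i\times\inte\II^{d-i}$. So we pass from $Z_j$ to $Z_{j-1}$ by attaching the polytopes $Q\times\II^{d-i}$, each along its whole boundary, where $Q$ runs by increasing dimension through the faces of $\II^i$, including $\II^i$ itself. These polytopes have dimension $\ge d-i\ge c$. They are faces of $H_j$, so $T$ is regular on them. By Lemma \ref{lem:sweep}, we can build $T$ from $\partial T$ by expansions and by additions of single simplices of dimension $\ge c$.

Now run through this sequence again, performing only the expansions $\tau,\ \tau\cup\{u\}$ with $\dim\tau<c$. The skipped steps add no face of dimension $<c$. The retained steps are still expansions, because all proper faces of $\tau\cup\{u\}$ have dimension $<c$. The result is a subcomplex $X$ that arises from $\partial T$ by expansions and contains all faces of dimension $<c$. By (iii), its exterior is PL homeomorphic to $M$ and has boundary $\{f=\half\}$. Lemma \ref{lem:tiles} triangulates it without interior faces of dimension $<c$.

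$(2)\Rightarrow(1)$. This direction is classical; see \cite[Chapter 6]{RS} or \cite[Section 7]{NS}. For each interior face $\sigma$, take the star of its barycenter in the second barycentric subdivision. Listed by decreasing $\dim\sigma$, these stars are handles of index $d-\dim\sigma\le k$. Their union is $M$ minus an open collar, which is PL homeomorphic to $M$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

For completeness we include the application. The argument is that of \cite{AB}, with an explicit family of groups in place of Hausmann's trick.

\begin{lemma}\label{lem:groups}
There are acyclic $2$-complexes $K_1,K_2,\dots$ with pairwise non-isomorphic fundamental groups.
\end{lemma}

\begin{proof}
The binary icosahedral group $\Gamma=\langle s,t\mid s^3(st)^{-2},\ t^5(st)^{-2}\rangle$ has order $120$. The exponent sums $(1,-2)$ and $(-2,3)$ of the relators form a matrix of determinant $-1$, so the presentation complex is acyclic. Let $K_n$ be a triangulated wedge of $n$ copies of it. If $e\ge2$ is the number of endomorphisms of $\Gamma$, then $\pi_1(K_n)$ has exactly $e^n$ homomorphisms to $\Gamma$.
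\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
Embed $K_n$ in $\RR^d$ and let $N_n$ be a regular neighborhood. It is acyclic, so $\partial N_n$ is a homology sphere by Lefschetz duality. Thickening the simplices of $K_n$ decomposes $N_n$ into handles of index $\le2$. As we saw above, $N_n$ then arises from $\partial N_n$ by attaching cells of dimension $\ge d-2>2$. Hence $\pi_1(\partial N_n)\cong\pi_1(K_n)$, and no two of the $\partial N_n$ are homeomorphic.

By Theorem \ref{thm:A}, $N_n$ has a $2$-stacked triangulation $T$. An acyclic $2$-stacked manifold has $h_3=0$ \cite[Theorem 3.1]{MN14}. Since $d-3\ge2$, the complexes $T$ and $\partial T$ have the same face numbers $f_0,f_1,f_2$. So $g_3(\partial T)$ and $h_3(T)$ both equal the coefficient of $t^3$ in $\sum_{i=0}^3f_{i-1}t^i(1-t)^{d+1-i}$, where $f_{-1}=1$. Thus $g_3(\partial T)=0$.
\end{proof}

\end{document}
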